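\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sing}{\mathbf S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\un}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries A one-scale proof of partial regularity for the
space-homogeneous Landau equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

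\begin{document}
\maketitle

\begin{abstract}
Golse, Imbert, Ji and Vasseur proved that the singular set of Villani's solutions of the
space-homogeneous Landau equation with $\gamma\in[-3,-2)$ is negligible for the parabolic
Hausdorff measure of dimension $\frac72|2+\gamma|$, and that axisymmetric solutions can be
singular only on their axis. We give a short proof of both theorems. The main idea is to zoom
in with the scaling that preserves mass, and to let the ellipticity constant become small. A
single De Giorgi iteration at a single scale is then enough. The argument lowers the exponent
to $\frac52|2+\gamma|$ and also bounds the box-counting dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting and main results}

We study the points near which a weak solution $f(t,v)\ge0$ of the space-homogeneous Landau
equation
\begin{equation}\label{e:landau}
\partial_tf=\nabla\cdot\big((a*f)\nabla f-(b*f)f\big),\qquad (t,v)\in(0,\infty)\times\R^3,
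\end{equation}
fails to be bounded. Gradients and convolutions act on $v$, and
\[
a(z)=|z|^{2+\gamma}\,\Pi(z),\qquad \Pi(z)=\Id-\frac{z\otimes z}{|z|^2},\qquad b=\nabla\cdot a .
\]
The potential is very soft, which means that $\gamma\in[-3,-2)$. Throughout the paper we write
\[
s:=|2+\gamma|\in(0,1],
\]
so that $s=1$ is the Coulomb case. The only assumption on the initial datum $\fin\ge0$ is
\begin{equation}\label{e:data}
\int_{\R^3}\fin\,\big(1+|v|^2+|\ln\fin|\big)\dd v<\infty .
\end{equation}

For such data, Villani \cite{V98} obtained global weak solutions, called $H$-solutions, as
limits of an approximation scheme that we recall in Section~\ref{ss:scheme}. As in \cite{GIJV},
these limits are called \emph{Villani solutions}. The paper \cite{GIJV} also considers
\emph{suitable weak solutions}, which are $H$-solutions obeying a local entropy inequality (see
\eqref{e:suitable} below). Our proof covers both classes.

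Let $Q_r(t_0,v_0):=(t_0-r^2,t_0]\times B_r(v_0)$ be the parabolic cylinder of size $r$. The
parabolic Hausdorff measure $\mathscr P^m(E)$ is the limit as $\varepsilon\to0$ of the infimum
of $\sum_ir_i^m$ over the countable coverings of $E$ by cylinders of sizes $r_i<\varepsilon$.

\begin{defn}
The \emph{singular set} $\Sing[f]$ consists of the points $(t_0,v_0)\in(0,\infty)\times\R^3$
such that $f$ is not essentially bounded in any $Q_r(t_0,v_0)$ with $0<r<\sqrt{t_0}$.
\end{defn}

\begin{thmA}
Let $\gamma\in[-3,-2)$, and let $f$ be a global Villani solution or a global suitable weak
solution of \eqref{e:landau} whose initial datum satisfies \eqref{e:data}. For each compact set
$K\subset(0,\infty)\times\R^3$, the set $\Sing[f]\cap K$ can be covered by $o(\rho^{-5s/2})$
parabolic cylinders of size $\rho$, as $\rho\to0$. In particular,
\[
\mathscr P^m(\Sing[f])=0\qquad\text{for every }m\ge\tfrac52|2+\gamma| .
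\]
\end{thmA}

The case $m=\frac72|2+\gamma|$ is the partial regularity theorem of \cite{GIJV} (Theorems A and
A$'$ there). The same criterion that gives Theorem~A also gives the other main results of that
paper.

\begin{thmB}
Let $f$ be as in Theorem A. Suppose that, for some $\bar v\in\R^3$ and $\omega\in\mathbb S^2$,
it coincides a.e.\ with a measurable function of $t$, $|(v-\bar v)\times\omega|$ and
$(v-\bar v)\cdot\omega$. Then $\Sing[f]\subset(0,\infty)\times(\bar v+\R\omega)$.
\end{thmB}

\begin{corC}
Let $f$ be as in Theorem A. If it coincides a.e.\ with a measurable function of $t$ and
$|v-\bar v|$, then $\Sing[f]\subset(0,\infty)\times\{\bar v\}$.
\end{corC}

The corollary follows by applying Theorem~B to two different lines through $\bar v$.

\subsection{Earlier and related work}

\paragraph{Partial regularity for the Landau equation.}
Golse, Gualdani, Imbert and Vasseur \cite{GGIV} estimated the set of singular times in the
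Coulomb case. They applied De Giorgi's method \cite{DeG} to a truncated entropy that goes back
to Goudon and Vasseur \cite{GV}. The localization in velocity is due to Golse, Imbert, Ji and
Vasseur \cite{GIJV}, which is the closest work to ours. We keep their starting point: our
Proposition~\ref{p:lee} is a form of the estimate in \cite[Section~3.3]{GIJV}, and our
Lemma~\ref{l:tail} is a form of the one in \cite[Section~5.1]{GIJV}. Both are proved here, and
no result of \cite{GIJV} is used.

\paragraph{The Fisher information.}
Guillen and Silvestre \cite{GS} proved that the Fisher information decreases along classical
solutions, so that these do not blow up. Ji \cite{Ji} and Desvillettes, Golding, Gualdani and
Loher \cite{DGGL} then constructed solutions that are smooth for $t>0$, from rough data with
extra moments. For smooth, rapidly decaying solutions in the Coulomb case, Xu \cite{Xu} obtained
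an $L^\infty$ bound at positive times in terms of mass, energy and entropy. Tabary \cite{Tab}
proved weak-strong uniqueness under assumptions on moments and on the logarithm of the strong
solution. As far as we know, these results have not been extended to every Villani solution or
suitable weak solution with data \eqref{e:data}. We do not use them.

\paragraph{One-scale criteria and intrinsic scaling.}
For the Navier--Stokes equations, the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN},
reproved with De Giorgi's method in \cite{Vas}, requires an iteration over scales. It is the
model for \cite{GIJV}. Our model is the simpler one-scale theory of Scheffer \cite{Sch}, with
the counting argument of Robinson and Sadowski \cite{RS}. The two-parameter scaling group of
\eqref{e:landau} is well known \cite{GGIV,GIJV}. Fitting the shape of the cylinders to the size
of the diffusion is in the spirit of intrinsic scaling \cite{DiB}, and the integral in
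\eqref{e:Z} plays the role of the tail in the theory of nonlocal equations \cite{DKP}.

\subsection{Main ideas in the proofs of Theorems A and B}

\paragraph{Preserving the mass.}
The parabolic scaling $\rho^{3-s}f(t_0+\rho^2t,v_0+\rho v)$ keeps the ellipticity of order one,
but it multiplies the mass by $\rho^{-s}$. In \cite{GIJV} the local mass is made small again by
a separate estimate, based on the backward heat kernel, which is iterated over a sequence of
scales. We use instead
\[
\tilde f(t,v)=\rho^3f(t_0+\rho^{2+s}t,v_0+\rho v).
\]
This function has the same mass as $f$, and the mass controls the nonlocal terms. The only loss
is that the ellipticity constant $\nu$ is now of order $\rho^s$. De Giorgi's iteration shows that
$\tilde f$ is bounded near the origin if $\iint_{Q_1}\tilde f^{5/3}$ is small compared with
$\nu^{3/2}$. In the original variables, a singular point therefore satisfies
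\[
\iint_{Q_\rho(t_0,v_0)}f^{5/3}\gtrsim\rho^{s}\,\nu^{3/2}\simeq\rho^{5s/2}
\qquad\text{for \emph{every} small }\rho .
\]
Since $f^{5/3}$ is locally integrable, Theorem~A follows by counting cylinders. We need no local
mass estimate, no iteration over scales and no Vitali lemma. For Theorem~B, the symmetry keeps
the long-range interactions bounded, and the same criterion applies with the parabolic scaling.

\paragraph{Estimating before passing to the limit.}
The longest argument in \cite{GIJV} is the passage to the limit in each term of the local
entropy dissipation. We bound this dissipation from below first, by completing a square. The
resulting inequality passes to the limit by lower semicontinuity. We also work only in small
balls, where the coercivity of the dissipation is immediate, because two points of a small ball
have no long-range interaction.

\subsection{Organization of the paper}

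Section~\ref{s:prelim} collects the a priori bounds. The local entropy estimate is proved in
Section~\ref{s:lee}. Section~\ref{s:dg} contains the regularity criterion and the proof of
Theorem~A, and Section~\ref{s:axi} the proof of Theorem~B.

For Villani solutions, the outside inputs are the existence and the basic identities of the
approximate solutions, the Sobolev inequality and the Aubin--Lions lemma. For suitable weak
solutions we also quote Desvillettes' bound on $\nabla\sqrt f$.

\paragraph{Notation.}
We write $x_+=\max(x,0)$, $\ln_+x=(\ln x)_+$, $x\wedge y=\min(x,y)$, $B_r=B_r(0)$ and
$Q_r=Q_r(0,0)$. Integrals in $v$ or $w$ with no indicated domain are over $\R^3$. In a double
integral in $(v,w)$, a function is evaluated at $v$, or at $w$ if it carries a star. Matrices
are given the operator norm.

\paragraph{Constants.}
In Sections \ref{ss:stat}, \ref{ss:fixed} and \ref{ss:dg}, the constants $C$, $C_*$, $C_1$ and
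$\eta$ are absolute. Elsewhere $C$ may depend on the solution and on the region under study, but
never on $n$ or $\rho$.

\section{Approximation, diffusion and compactness}\label{s:prelim}

The case $\fin=0$ is trivial, so we assume that $\fin$ has positive mass. We fix $T>0$ and
$R\ge2$, and work in $(0,T)\times B_R$.

\subsection{The approximate solutions}\label{ss:scheme}

Let $X$ be smooth, with $X=0$ on $(-\infty,\frac12]$, $X=1$ on $[1,\infty)$ and $0\le X'\le3$. Set
\[
a_n(z):=X(n|z|)\,a(z),\qquad b_n:=\nabla\cdot a_n,\qquad c_n:=-\nabla\cdot b_n .
\]
These kernels are smooth and bounded. With $k_n(r):=X(nr)r^{1-s}$, one computes
$b_n=-2k_n(|z|)z/|z|^3$ and $c_n=2k_n'(|z|)/|z|^2$. Since $0\le k_n'(r)\le4r^{-s}$,
\begin{equation}\label{e:kernels}
|a_n|\le|z|^{-s},\qquad |b_n|\le2|z|^{-1-s},\qquad 0\le c_n\le8|z|^{-2-s},\qquad
\int_{B_r}c_n\le8\pi r^{1-s}.
\end{equation}
Given a density $f$ and a vector field $\xi$ with $\sqrt f\,\xi\in L^2(\R^3)$, we define
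\begin{equation}\label{e:D}
\begin{aligned}
\cD_n(\xi)&:=\frac12\iint ff_*\,(\xi-\xi_*)\cdot a_n(v-w)(\xi-\xi_*)\dd v\dd w\\
&\phantom{:}=\int f\xi\cdot(a_n*f)\xi\dd v-\int f\xi\cdot a_n*(f\xi)\dd v .
\end{aligned}
\end{equation}
The first expression shows that $\cD_n(\xi)$ is nonnegative and nondecreasing in $n$.

Villani's scheme \cite[Section~6]{V98}, in the form adopted in \cite{GIJV}, is
\begin{equation}\label{e:scheme}
\partial_tf^n=\nabla\cdot\big((a_n*f^n)\nabla f^n-(b_n*f^n)f^n\big)+\tfrac1n\Delta f^n .
\end{equation}
Its initial data are obtained by truncating and mollifying $\fin$ and adding $\frac1n$ times a
Gaussian. They converge to $\fin$ in $L^1$, with bounded energy and entropy. The solutions $f^n$
are global, smooth and positive. Their mass is constant, their energy $\int f^n|v|^2$ grows at
$6/n$ times the mass, and they obey the $H$-theorem
\[
\int f^n\ln f^n(t)\dd v+\int_0^t\Big(\cD_n(\nabla\ln f^n)+\tfrac4n\|\nabla\sqrt{f^n}\|_{L^2}^2\Big)\dd t'
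\le\int f^n\ln f^n(0)\dd v ,
\]
where $\cD_n$ is formed with the density $f^n$. A \emph{Villani solution} is an $H$-solution
that is the limit, in the sense of distributions, of a subsequence of $(f^n)$.

Recall that $x\ln_+(1/x)\le x|v|^2+e^{-|v|^2/2}$ for $x>0$. Hence there are $m_0>0$ and
$M_0\ge1$ such that, for large $n$ and $t\le T$, the density $f=f^n(t)$ satisfies
\begin{equation}\label{e:hydro}
\int f\dd v\ge m_0,\qquad \int f\,\big(1+|v|^2+\ln_+f\big)\dd v\le M_0,
\end{equation}
and such that $\int_0^T\cD_n(\nabla\ln f^n)\dd t\le M_0$. An $H$-solution conserves mass and
energy, and its entropy is at most that of $\fin$. So it also satisfies \eqref{e:hydro} for
a.e.\ $t$, after adjusting the constants. Note that \eqref{e:hydro} gives uniform integrability:
\begin{equation}\label{e:ui}
\int_Ef\dd v\le\Lambda|E|+\frac{M_0}{\ln\Lambda}
\qquad\text{for every measurable $E\subset\R^3$ and every }\Lambda>1 .
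\end{equation}

\subsection{Ellipticity from long-range interactions}

The following bound is classical; compare \cite[Section~3]{Sil}.

\begin{lemma}[Ellipticity]\label{l:ell}
There are $\delta\in(0,1)$ and $\lambda>0$, depending only on $m_0,M_0,R$, such that every
$f\ge0$ satisfying \eqref{e:hydro} has
\[
\int_{|v-w|\ge\delta}a(v-w)f(w)\dd w\ge\lambda\,\Id\qquad\text{for all }v\in B_R .
\]
\end{lemma}

\begin{proof}
The ball of radius $R_0:=\sqrt{2M_0/m_0}$ centered at $0$ carries a mass at least $m_0/2$. Let
$|e|=1$. The points of $B_{R_0}$ at distance less than $\delta$ from the line $v+\R e$ form a set
of volume at most $2\pi R_0\delta^2$. By \eqref{e:ui}, this set carries a mass at most $m_0/4$
if $\delta$ is small. The other points $w\in B_{R_0}$ satisfy $|v-w|\ge\delta$ and
\[
e\cdot a(v-w)e=|v-w|^{-2-s}\dist(w,v+\R e)^2\ge\delta^2(R+R_0)^{-3}.
\]
We may thus take $\lambda=\frac14m_0\delta^2(R+R_0)^{-3}$.
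\end{proof}

We fix an integer $n_0\ge\max(1/\delta,1/\lambda)$ and consider only $n\ge n_0$ from now on.
Then $a_n(z)=a(z)$ for $|z|\ge\delta$.

\subsection{Integrability and compactness}

If $B$ is a ball of radius $\rho$ and $u\in H^1(B)$, the H\"older and Sobolev inequalities give
\begin{equation}\label{e:GN}
\int_B|u|^{10/3}\dd v\le C\Big(\int_Bu^2\dd v\Big)^{2/3}\int_B\big(|\nabla u|^2+\rho^{-2}u^2\big)\dd v .
\end{equation}
The constant is absolute, and the term $\rho^{-2}u^2$ can be dropped if $u\in H^1_0(B)$.

\begin{lemma}[Compactness]\label{l:compact}
Let $f$ be a Villani solution, and let $(f^n)$ be a subsequence of approximate solutions
converging to it. Then $\nabla\sqrt{f^n}$ is bounded in $L^2((0,T)\times B_R)$, $f^n$ is bounded
in $L^{5/3}((0,T)\times B_R)$, and $f^n\to f$ in $L^1((0,T)\times\R^3)$.
\end{lemma}

\begin{proof}
For the gradient bound we follow the idea of \cite[Section~2.4]{GIJV}. Use \eqref{e:D}, integrate
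by parts twice in its last term, and apply Lemma~\ref{l:ell}:
\begin{align*}
\cD_n(\nabla\ln f^n)\ge\cD_{n_0}(\nabla\ln f^n)
&=4\int\nabla\sqrt{f^n}\cdot(a_{n_0}*f^n)\nabla\sqrt{f^n}\dd v-\int f^n\,(c_{n_0}*f^n)\dd v\\
&\ge4\lambda\int_{B_R}|\nabla\sqrt{f^n}|^2\dd v-\|c_{n_0}\|_{L^\infty}M_0^2 .
\end{align*}
Integration in time gives the first claim, and \eqref{e:GN} gives the second. Moreover
$\nabla f^n=2\sqrt{f^n}\,\nabla\sqrt{f^n}$, so $f^n$ is bounded in $L^2(0,T;W^{1,1}(B_R))$.

Let $\chi\in C_c^\infty(B_R)$. By \eqref{e:scheme} and symmetrization,
\[
\frac{\mathrm d}{\mathrm dt}\int f^n\chi\dd v
=-\frac12\iint f^nf^n_*\,(\nabla\ln f^n-\nabla\ln f^n_*)\cdot a_n(v-w)(\nabla\chi-\nabla\chi_*)\dd v\dd w
+\frac1n\int f^n\Delta\chi\dd v .
\]
Since $|a_n(z)|\min(1,|z|^2)\le1$, the Cauchy--Schwarz inequality bounds this by
$C\|\chi\|_{C^2}\big(1+\cD_n(\nabla\ln f^n)^{1/2}\big)$. Thus $\partial_tf^n$ is bounded in
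$L^2(0,T;H^{-4}(B_R))$.

The Aubin--Lions lemma \cite[Corollary~4]{Sim} says that, if $E_0\subset E\subset E_1$ are Banach
spaces and the first embedding is compact, then a sequence bounded in $L^2(0,T;E_0)$ with time
derivatives bounded in $L^1(0,T;E_1)$ is relatively compact in $L^2(0,T;E)$. We apply it with
$E=L^1(B_R)$. As $R$ is arbitrary and the energy is bounded, the last claim follows.
\end{proof}

Consequently, every Villani solution satisfies
\begin{equation}\label{e:int}
\nabla\sqrt f\in L^2((0,T)\times B_R),\qquad f\in L^{5/3}((0,T)\times B_R).
\end{equation}
The same is true of suitable weak solutions. Indeed, Desvillettes \cite{Des} proved that
$(1+|v|^2)^{\gamma/4}\nabla\sqrt f$ belongs to $L^2((0,T)\times\R^3)$ for $H$-solutions, and
\eqref{e:GN} gives the second property.

\section{The local entropy estimate}\label{s:lee}

\subsection{Statement of the estimate}\label{ss:stat}

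Given a density $f$ and a level $\kappa\ge1$, we set
\[
\ell:=\ln_+(f/\kappa),\qquad g:=(f-\kappa)_+,\qquad h:=f\ell-g,\qquad
u:=(\sqrt f-\sqrt\kappa)_+,\qquad P:=f*|\cdot|^{-s}.
\]
The function $h$ is the truncated entropy density, and $\partial h/\partial f=\ell$. We have
\begin{equation}\label{e:elem}
\nabla g=f\nabla\ell=2\sqrt f\,\nabla u,\qquad 2u\le\sqrt f\,\ell,\qquad 2u^2\le h,\qquad g+h=f\ell .
\end{equation}
The first inequality is $1-1/x\le\ln x$ with $x=\sqrt{f/\kappa}$. It says that
$\partial(2u^2)/\partial f\le\ell$, which implies the second one. By Lemma~\ref{l:ell}, we also
have $P\ge\lambda$ in $B_R$ whenever \eqref{e:hydro} holds.

A \emph{cutoff} for $I\times B$, where $I=(t_1,t_0]$ and $B$ is an open ball, is a function
$\phi\in C_c^\infty((t_1,\infty)\times B)$ with $0\le\phi\le1$.

\begin{prop}[Local entropy estimate]\label{p:lee}
Let $f$ be as in Theorem A. Let $I=(t_1,t_0]\subset(0,T)$, and let $B\subset B_R$ be a ball of
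diameter at most $\delta$. For every $\kappa\ge1$, every $L>0$ and every cutoff $\phi$ for
$I\times B$ with $|\nabla\phi|\le L$,
\begin{equation}\label{e:lee}
\esssup_{t\in I}\int_B(\phi u)^2\dd v+\lambda\iint_{I\times B}|\nabla(\phi u)|^2
\le C_*\iint_{I\times B}\big(|\partial_t\phi|+L^2P+\kappa L^{s-1}\big)f\,(\ell+\ell^2).
\end{equation}
\end{prop}

\subsection{The dissipation at a fixed time}\label{ss:fixed}

In the next lemma, $a_\infty:=a$ and $b_\infty:=b$.

\begin{lemma}[Local dissipation]\label{l:diss}
Let $f=f(v)\ge0$ satisfy \eqref{e:hydro} and $\sqrt f\in H^1_{\rm loc}(\R^3)$. Let $B$ be as
above, and let $\phi\in C_c^\infty(B)$ satisfy $0\le\phi\le1$ and $|\nabla\phi|\le L$. For
$n_0\le n\le\infty$, the quantity
\[
\cT_n:=\int\big((a_n*f)\nabla f-(b_n*f)f\big)\cdot\nabla(\phi^2\ell)\dd v
\]
satisfies
\[
\cT_n\ge2\lambda\int|\nabla(\phi u)|^2\dd v-C\int_B\big(L^2P+\kappa L^{s-1}\big)f\,(\ell+\ell^2)\dd v .
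\]
\end{lemma}

\begin{proof}
Assume first that $n<\infty$, so that the kernels are smooth and bounded. We compare $\cT_n$ with
$\cD_n(\xi)$, where $\xi:=\nabla(\phi\ell)$.

\paragraph{Coercivity.}
In the double integral \eqref{e:D}, keep only the pairs with $|v-w|\ge\delta$. At most one point
of such a pair lies in $B$, so that $\xi=0$ or $\xi_*=0$. By symmetry and Lemma~\ref{l:ell},
\[
\cD_n(\xi)\ge\iint_{|v-w|\ge\delta}ff_*\,\xi\cdot a(v-w)\xi\dd v\dd w\ge\lambda\int f|\xi|^2\dd v .
\]
By \eqref{e:elem}, $2\nabla(\phi u)=\sqrt f\,\xi-(\sqrt f\,\ell-2u)\nabla\phi$, and hence
$2|\nabla(\phi u)|^2\le f|\xi|^2+L^2f\ell^2$. Since $\lambda\le P$ in $B$, we obtain
\begin{equation}\label{e:coer}
\cD_n(\xi)\ge2\lambda\int|\nabla(\phi u)|^2\dd v-L^2\int_BPf\ell^2\dd v .
\end{equation}

\paragraph{Completing the square.}
For any symmetric matrix $A$,
\begin{equation}\label{e:square}
A\nabla f\cdot\nabla(\phi^2\ell)=f\,\xi\cdot A\xi-f\ell^2\,\nabla\phi\cdot A\nabla\phi .
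\end{equation}
For the nonlocal terms, \eqref{e:elem} gives
\[
f\nabla(\phi^2\ell)=\nabla(\phi^2g)+2\phi h\nabla\phi,\qquad f\xi=\nabla(\phi g)+h\nabla\phi .
\]
We insert these formulas and integrate by parts, using that $a_n$ is even and symmetric:
\begin{align*}
\int(b_n*f)\cdot f\nabla(\phi^2\ell)\dd v
&=\int\Big(\phi^2g\;c_n*f+2\phi h\nabla\phi\cdot b_n*f\Big)\dd v,\\
\int f\xi\cdot a_n*(f\xi)\dd v
&=\int\Big(\phi g\;c_n*(\phi g)+2h\nabla\phi\cdot b_n*(\phi g)+h\nabla\phi\cdot a_n*(h\nabla\phi)\Big)\dd v .
\end{align*}
In the first line, write $f=g+f\wedge\kappa$. Subtract the second line from it, and use
\eqref{e:D} and \eqref{e:square} with $A=a_n*f$. The result is
$\cD_n(\xi)-\cT_n=E_1+E_2+E_3$, where
\begin{align*}
E_1&=\int\Big(f\ell^2\,\nabla\phi\cdot(a_n*f)\nabla\phi-h\nabla\phi\cdot a_n*(h\nabla\phi)\Big)\dd v,\\
E_2&=\iint\Big(\tfrac12(\phi-\phi_*)^2gg_*\,c_n(v-w)+2(\phi-\phi_*)hg_*\,\nabla\phi\cdot b_n(v-w)\Big)\dd v\dd w,\\
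E_3&=\int\Big(\phi^2g\;c_n*(f\wedge\kappa)+2\phi h\nabla\phi\cdot b_n*(f\wedge\kappa)\Big)\dd v .
\end{align*}
The first term of $E_2$ has been symmetrized in $(v,w)$.

\paragraph{The error terms.}
We use \eqref{e:kernels} and $0\le g,h\le f\ell$. Since $hh_*\le\frac12ff_*(\ell^2+\ell_*^2)$,
\[
E_1\le2L^2\int_BPf\ell^2\dd v .
\]
In $E_2$, each factor $|\phi-\phi_*|\le L|v-w|$ removes one power of the singularity. The first
integrand is symmetric and vanishes unless $v$ or $w$ lies in $B$, and the second one vanishes
unless $v\in B$. As $g_*\le f_*$,
\[
E_2\le(8+4)L^2\int_BPf\ell\dd v .
\]
Finally, $E_3\le\int_Bf\ell\;(c_n+2L|b_n|)*(f\wedge\kappa)\dd v$. The kernel $c_n+2L|b_n|$ has
integral at most $24\pi L^{s-1}$ over $B_{1/L}$, and is at most $12L^2|z|^{-s}$ outside this
ball. Hence
\[
E_3\le\int_B\big(24\pi\kappa L^{s-1}+12L^2P\big)f\ell\dd v .
\]
With \eqref{e:coer}, these three bounds prove the lemma for $n<\infty$.

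\paragraph{The case $n=\infty$.}
By the Sobolev inequality, $f\in L^3_{\rm loc}$. Therefore
$|\nabla f|\,|\nabla(\phi^2\ell)|\in L^1$ and $f\nabla(\phi^2\ell)\in L^{3/2}$. The kernels
$a-a_n$ and $b-b_n$ vanish outside $B_{1/n}$, and tend to $0$ in $L^{3/2}$ and in $L^1$
respectively. Thus $a_n*f\to a*f$ in $L^\infty(B)$ and $b_n*f\to b*f$ in $L^3(B)$, so that
$\cT_n\to\cT_\infty$.
\end{proof}

\subsection{Integration in time}

\begin{proof}[Proof of Proposition \ref{p:lee}]
We treat the approximate solutions first, and then the two classes of weak solutions.

\paragraph{Approximate solutions.}
For $f=f^n$, multiplying \eqref{e:scheme} by $\phi^2\ell$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int\phi^2h\dd v
=\int h\,\partial_t(\phi^2)\dd v-\cT_n-\frac1n\int\nabla f\cdot\nabla(\phi^2\ell)\dd v .
\]
By \eqref{e:square} with $A=\Id$, and since $1/n\le\lambda\le P$ in $B$, the last term is at most
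$L^2\int_BPf\ell^2\dd v$. Apply Lemma~\ref{l:diss}, integrate from $t_1$ to $t\in I$, and use
$2u^2\le h\le f\ell$. This proves \eqref{e:lee} for $f^n$, with an absolute constant $C_*$.

\paragraph{Villani solutions.}
By Lemma~\ref{l:compact}, we may assume that $f^n\to f$ a.e., and that $f^n(t)\to f(t)$ in
$L^1(\R^3)$ for a.e.\ $t$. Denote by $\ell^n,u^n,P^n$ the functions associated with $f^n$. As
$|u^n-u|^2\le|f^n-f|$, the left-hand side of \eqref{e:lee} is lower semicontinuous along the
sequence.

The functions $f^n(\ell^n+(\ell^n)^2)$ converge a.e.\ and are bounded in $L^q(I\times B)$ for
every $q<5/3$. They therefore converge in $L^{8/5}(I\times B)$. Since $8s/3<3$, Minkowski's
inequality gives
\[
\|P^n(t)-P(t)\|_{L^{8/3}(B)}\le C\|f^n(t)-f(t)\|_{L^1(\R^3)},
\]
so $P^n\to P$ in $L^{8/3}(I\times B)$ by dominated convergence in $t$. The exponents $8/5$ and
$8/3$ are conjugate. Hence the right-hand side of \eqref{e:lee} converges.

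\paragraph{Suitable weak solutions.}
Their definition \cite[Definition~3.2]{GIJV} includes the following requirement. For every
$\phi\in C_c^\infty((0,T)\times\R^3)$, every rational $\kappa\ge1$ and almost all $t'<t''$,
\begin{equation}\label{e:suitable}
\Big[\int\phi^2h\dd v\Big]_{t'}^{t''}\le\int_{t'}^{t''}\Big(\int h\,\partial_t(\phi^2)\dd v-\cT_\infty\Big)\dd t .
\end{equation}
Only the values of our cutoff for $t\le t_0$ matter, so we may assume that it vanishes near
$t=T$. By \eqref{e:int}, Lemma~\ref{l:diss} applies at a.e.\ time, and \eqref{e:lee} follows as
for $f^n$. It extends to all real $\kappa\ge1$, because its left-hand side is lower
semicontinuous in $\kappa$ and its right-hand side is continuous.
\end{proof}

\section{De Giorgi lemma and size of the singular set}\label{s:dg}

From here on, the equation is used only through \eqref{e:hydro}, \eqref{e:int} and \eqref{e:lee}.

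\subsection{De Giorgi lemma with small ellipticity}\label{ss:dg}

\begin{lemma}[De Giorgi]\label{l:dg}
There is an absolute constant $\eta>0$ with the following property. Let $\nu>0$, and let $f\ge0$
be defined on $(-1,0]\times\R^3$. Assume that \eqref{e:lee} holds with $\nu$ in place of
$\lambda$, for all cylinders $I\times B\subset Q_1$ and all $\kappa,L,\phi$ as in
Proposition~\ref{p:lee}. If
\begin{equation}\label{e:dghyp}
\esssup_{-1<t\le0}\int\frac{f(t,w)}{(1+|w|)^s}\dd w\le1
\qquad\text{and}\qquad \iint_{Q_1}f^{5/3}\le\eta\,\nu^{3/2},
\end{equation}
then $f\le4$ a.e.\ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
For $j\ge0$, set $r_j:=\frac12(1+2^{-j})$, $\kappa_j:=(2-2^{-j})^2$, and
\[
y_j(t):=\int_{B_{r_j}}f^{5/3}\un_{f>\kappa_j}\dd v,\qquad Y_j:=\int_{-r_j^2}^0y_j(t)\dd t .
\]
Fix $j$, and let $r:=\frac12(r_j+r_{j+1})$ and $L:=2^{j+4}$. Choose a cutoff $\phi$ for $Q_r$ that
equals $1$ on $Q_{r_{j+1}}$ and satisfies $|\nabla\phi|\le L$ and $|\partial_t\phi|\le L$. We apply
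\eqref{e:lee} in $Q_r$ with $\kappa=\kappa_j\in[1,4]$.

\paragraph{The right-hand side.}
Let $v\in B_r$. If $w\notin B_{r_j}$, then $|v-w|\ge2/L$, and so $1+|w|\le2+|v-w|\le2L|v-w|$. By
\eqref{e:dghyp}, these points $w$ contribute at most $2L$ to $P(t,v)$. In $B_{r_j}$ we use
$f\le4+f\un_{f>\kappa_j}$, H\"older's inequality and $|\cdot|^{-s}\in L^{5/2}(B_2)$. This gives
\[
P(t,v)\le C\big(L+y_j(t)^{3/5}\big)\qquad\text{for }v\in B_r .
\]
Next, $\ell+\ell^2\le Cf^{4/15}\un_{f>\kappa_j}$ because $\kappa_j\ge1$. We have
$f^{19/15}\le f^{5/3}$ where $f\ge1$. We also have $f^{19/15}=f^{3/5}(f^{5/3})^{2/5}$, and
$\int_{B_1}f\dd v\le2$ by \eqref{e:dghyp}. Hence, by H\"older's inequality,
\[
\int_{B_r}f\,(\ell+\ell^2)\dd v\le C\min\big(y_j(t),\,y_j(t)^{2/5}\big).
\]
Multiplying the last two bounds, and noting that $\kappa L^{s-1}\le4$, we deduce from
\eqref{e:lee} that
\[
\esssup_{-r^2<t\le0}\int(\phi u)^2\dd v+\nu\iint_{Q_r}|\nabla(\phi u)|^2\le CL^3Y_j .
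\]

\paragraph{The iteration.}
Where $f>\kappa_{j+1}$, we have $u\ge\big(1-\sqrt{\kappa_j/\kappa_{j+1}}\big)\sqrt f\ge\sqrt f/L$.
Therefore \eqref{e:GN}, applied to $\phi u\in H^1_0(B_r)$, yields
\[
Y_{j+1}\le L^{10/3}\iint_{Q_r}(\phi u)^{10/3}\le CL^{10/3}\,\nu^{-1}(L^3Y_j)^{5/3}
\le C_1\,2^{10j}\,\nu^{-1}Y_j^{5/3}.
\]
Define $\eta$ by $C_1\eta^{2/3}=2^{-15}$. Since $Y_0\le\eta\nu^{3/2}$, induction gives
$Y_j\le2^{-15j}\eta\nu^{3/2}$ for all $j$. Finally,
$\iint_{Q_{1/2}}f^{5/3}\un_{f>4}\le Y_j\to0$.
\end{proof}

\subsection{A regularity criterion at one scale}

\begin{prop}[One-scale criterion]\label{p:crit}
Let $f$ be as in Theorem A. Let $0<t_0<T$, $v_0\in B_{R-1}$ and
$0<\rho<\min(\delta/2,\sqrt{t_0})$. Suppose that $Z\ge1$ satisfies
\begin{equation}\label{e:Z}
\int\frac{f(t,w)}{(\rho+|w-v_0|)^s}\dd w\le Z\qquad\text{for a.e. }t\in(0,t_0),
\end{equation}
and that
\begin{equation}\label{e:small}
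\iint_{Q_\rho(t_0,v_0)}f^{5/3}\le\eta\,\lambda^{3/2}\,Z^{-5/6}\rho^{5s/3}.
\end{equation}
Then $(t_0,v_0)\notin\Sing[f]$.
\end{prop}

\begin{proof}
Set
\[
\tau:=\rho^2/Z\le\rho^2,\qquad \mu:=Z\rho^{s-3}\ge1,\qquad
\tilde f(t,v):=\mu^{-1}f(t_0+\tau t,v_0+\rho v).
\]
In the new variables, a level $\tilde\kappa\ge1$ corresponds to $\kappa=\mu\tilde\kappa\ge1$, and
$L=\tilde L/\rho$, $P=Z\tilde P$. Our choice of $\tau$ and $\mu$ gives
\[
\tau\big(|\partial_t\phi|+L^2P+\kappa L^{s-1}\big)
=|\partial_t\tilde\phi|+\tilde L^2\tilde P+\tilde\kappa\tilde L^{s-1}.
\]
Dividing \eqref{e:lee} by $\mu\rho^3$, we see that $\tilde f$ satisfies the same inequality in
$Q_1$, with $\lambda$ replaced by $\nu:=\lambda\tau/\rho^2=\lambda/Z$. Assumption \eqref{e:Z}
becomes the first condition in \eqref{e:dghyp}. The second one follows from \eqref{e:small}:
\[
\iint_{Q_1}\tilde f^{5/3}\le\mu^{-5/3}\tau^{-1}\rho^{-3}\iint_{Q_\rho(t_0,v_0)}f^{5/3}
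=Z^{-2/3}\rho^{-5s/3}\iint_{Q_\rho(t_0,v_0)}f^{5/3}\le\eta\,\nu^{3/2}.
\]
By Lemma~\ref{l:dg}, $f\le4\mu$ a.e.\ in $(t_0-\tau/4,t_0]\times B_{\rho/2}(v_0)$. This set
contains $Q_{\sqrt\tau/2}(t_0,v_0)$.
\end{proof}

\subsection{Partial regularity}

\begin{proof}[Proof of Theorem A]
Choose $t_*>0$, $T$ and $R$ such that $K\subset(t_*,T)\times B_{R-1}$, and let
$\rho<\min(\delta/2,\sqrt{t_*})$. The bound on the mass shows that \eqref{e:Z} always holds with
$Z=M_0\rho^{-s}$. By Proposition~\ref{p:crit}, every point $(t,v)\in\Sing[f]\cap K$ satisfies
\[
\iint_{Q_\rho(t,v)}f^{5/3}>\eta'\rho^{5s/2},\qquad\text{where }\eta':=\eta\lambda^{3/2}M_0^{-5/6}.
\]
Take a maximal family of points $(t_i,v_i)\in\Sing[f]\cap K$ whose cylinders $Q_\rho(t_i,v_i)$
are pairwise disjoint. Let $N_\rho$ be their number, and let $U_\rho\subset(0,T)\times B_R$ be
the union of these cylinders. Then
\[
\eta'\rho^{5s/2}N_\rho\le\iint_{U_\rho}f^{5/3}.
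\]
By \eqref{e:int}, the right-hand side is bounded, so $|U_\rho|\le C\rho^{5-5s/2}\to0$. The
right-hand side therefore tends to $0$, and $N_\rho=o(\rho^{-5s/2})$.

By maximality, each $(t,v)\in\Sing[f]\cap K$ satisfies $|t-t_i|<\rho^2$ and $|v-v_i|<2\rho$ for
some $i$. Thus the $N_\rho$ cylinders $Q_{2\rho}(t_i+\rho^2,v_i)$ cover $\Sing[f]\cap K$. This
proves the first assertion, and shows that $\mathscr P^m(\Sing[f]\cap K)=0$ for $m\ge5s/2$. To
conclude, exhaust $(0,\infty)\times\R^3$ by countably many compact sets.
\end{proof}

\section{Axisymmetric solutions}\label{s:axi}

Let $f$ be as in Theorem B. Fix $t_0>0$ and a point $v_0$ at distance $\rho_0>0$ from the axis.
Let $v_\theta$ be the image of $v_0$ under the rotation of angle $\theta$ about the axis. These
points describe a circle $\Gamma$, and
\begin{equation}\label{e:chord}
|v_\theta-v_{\theta'}|\ge\tfrac2\pi\rho_0|\theta-\theta'|\qquad\text{for }|\theta-\theta'|\le\pi .
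\end{equation}
We set $d(w):=\dist(w,\Gamma)$, and note that $|\{d<r\}|\le Cr^2$ for $r\le1$. We choose $T>t_0$,
and $R$ such that $\Gamma\subset B_{R-1}$.

\subsection{Long-range interactions away from the axis}

\begin{lemma}[Bounded tail]\label{l:tail}
There is $Z_0\ge1$ such that $\int f(t,w)|w-v_0|^{-s}\dd w\le Z_0$ for a.e.\ $t\in(0,T)$.
\end{lemma}

\begin{proof}
Since $x^{-s}\le1+x^{-1}$, it suffices to treat the kernel $|w-v_0|^{-1}$. By the symmetry of $f$,
we may replace it with the average of $|w-v_\theta|^{-1}$ over $\theta$. Let $v_{\theta'}$ be a
point of $\Gamma$ closest to $w$. Then $d(w)\le|w-v_\theta|$ and
$|v_\theta-v_{\theta'}|\le2|w-v_\theta|$ for every $\theta$. With \eqref{e:chord}, this gives
\[
\frac1{2\pi}\int_{\theta'-\pi}^{\theta'+\pi}\frac{\mathrm d\theta}{|w-v_\theta|}
\le\frac3\pi\int_0^\pi\frac{\mathrm d\theta}{d(w)+2\rho_0\theta/\pi}
\le C\Big(1+\ln_+\frac1{d(w)}\Big).
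\]
Distinguishing the cases $f\ge1/d$ and $f<1/d$, we find
\[
f\ln_+(1/d)\le f\ln_+f+d^{-1}\ln_+(1/d).
\]
The last function is integrable on $\R^3$, and the lemma follows from \eqref{e:hydro}.
\end{proof}

\subsection{Boundedness away from the axis}

\begin{proof}[Proof of Theorem B]
Let $\rho$ be small and $N:=\lfloor2\rho_0/\rho\rfloor$. By \eqref{e:chord}, the $N$ balls
$B_\rho(v_{2\pi k/N})$, $0\le k<N$, are pairwise disjoint. They lie in $\{d<\rho\}\subset B_R$,
and by symmetry they all carry the same integrals of $f$ and of $|\nabla\sqrt f|^2$. Hence, by
\eqref{e:ui} and \eqref{e:int},
\[
\esssup_{0<t<T}\int_{B_\rho(v_0)}f\dd v\le\frac1N\esssup_{0<t<T}\int_{\{d<\rho\}}f\dd v=o(\rho),
\qquad \iint_{Q_\rho(t_0,v_0)}|\nabla\sqrt f|^2\le\frac CN=O(\rho).
\]
We apply \eqref{e:GN} to $\sqrt f$ in $B_\rho(v_0)$, and integrate over a time interval of length
$\rho^2$:
\[
\iint_{Q_\rho(t_0,v_0)}f^{5/3}\le o(\rho^{2/3})\,\big(O(\rho)+o(\rho)\big)=o(\rho^{5/3}).
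\]
By Lemma~\ref{l:tail}, \eqref{e:Z} holds with $Z=Z_0$ for every $\rho$. Since $s\le1$, the last
estimate gives \eqref{e:small} once $\rho$ is small enough. Proposition~\ref{p:crit} shows that
$(t_0,v_0)\notin\Sing[f]$.
\end{proof}

\end{document}
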